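# Jordan algebras and commutant realizations of W-algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $J$ be a simple complex Jordan algebra of rank $r\ge2$ and Peirce constant $d$. We prove that the commutant of the affine reduced structure algebra in the $\beta\gamma$ system of $J$ is the universal subregular W-algebra of $\mathfrak{sl}_r$ at level $1-r-d/2$. The case $d=2$ is the critical level theorem of Creutzig–Gao–Linshaw and Linshaw–Song. We also determine the commutant for the remaining irreducible Hermitian symmetric spaces, where principal W-algebras appear. Finally, we show that the $\mathfrak{psl}(n|n)$ commutant of Creutzig–Gao–Linshaw is not purely bosonic, and we find free generators for it.

## 1. Introduction

Let a connected semisimple group $G$ with Lie algebra $\mathfrak g$ act linearly on $V$. The $\beta\gamma$ system $\mathcal S(V)$ contains affine currents for $\mathfrak g$. We study their commutant
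$$\mathcal C(V)=\mathcal S(V)^{\mathfrak g[s]}.$$
All W-algebras below are universal, and $\mathcal H$ is the rank one Heisenberg vertex algebra.

### Previously known results

Take $V=M_n$, the $n\times n$ matrices, and $G=SL_n\times SL_n$. Creutzig, Gao and Linshaw [CGL] proved that $\mathcal C(M_n)$ is freely generated by fields of weights $1,\dots,n-1,\frac n2,\frac n2$. For $n\le4$ they identified it with the Feigin–Semikhatov algebra $\mathcal W^{(2)}_n$ [FS] at critical level, and they conjectured this for all $n$.

Genra [Ge] identified $\mathcal W_n^{(2)}$ with the subregular W-algebra. Linshaw and Song [LS] then proved the conjecture:
$$\mathcal C(M_n)\cong\mathcal W^{-n}(\mathfrak{sl}_n,f_{\rm sub}).$$
To my knowledge this is the strongest earlier result in this direction. The generators of weights $2,\dots,n-1$ in [CGL] come from the Feigin–Frenkel centre, so that construction is tied to the critical level.

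Sums of standard representations of classical groups are treated in [LSS2, LS]. Two consequences of [LSS2] are relevant here:

- For $G=SO_m$ with $m\ge3$, one has $\mathcal C(\mathbb C^m)\cong V^{-m/2}(\mathfrak{sl}_2)$.
- For $m\times n$ matrices with $m<n$ and $G=SL_m\times SL_n$, the commutant is $\mathcal H$. Indeed, the $\mathfrak{sl}_n[s]$-invariants form $V^{-n}(\mathfrak{sl}_m)\otimes\mathcal H$, and this level is not critical.

### New results

**Theorem A.** *Let $J$ be a simple complex Jordan algebra of rank $r\geq2$, with Peirce constant $d$ and norm $N$. Let $G$ be the derived group of its connected structure group. Then*
$$\mathcal C(J)\cong \mathcal W^{k}(\mathfrak{sl}_r,f_{\rm sub}),\qquad k+r=1-\frac d2 .$$
*It is generated by $N(\beta)$ and $N(\gamma)$, and freely generated by fields of weights $1,\dots,r-1,\frac r2,\frac r2$.*

| $J$ | $\mathfrak g$ | rank | $d$ | $k+r$ | status |
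|---|---|---|---|---|---|
| $\mathrm{Sym}^2\mathbb C^r$ | $\mathfrak{sl}_r$ | $r$ | $1$ | $1/2$ | new for $r\ge3$ |
| $M_r$ | $\mathfrak{sl}_r\oplus\mathfrak{sl}_r$ | $r$ | $2$ | $0$ | [CGL, LS] |
| $\Lambda^2\mathbb C^{2r}$ | $\mathfrak{sl}_{2r}$ | $r$ | $4$ | $-1$ | new for $r\ge3$ |
| $\mathbb C^{27}$ | $\mathfrak e_6$ | $3$ | $8$ | $-3$ | new |
| $\mathbb C^m$ | $\mathfrak{so}_m$ | $2$ | $m-2$ | $2-m/2$ | [LSS2] |

For example, the commutant of affine $\mathfrak e_6$ in $\mathcal S(\mathbb C^{27})$ is the Bershadsky–Polyakov algebra at level $-6$.

These are the isotropy representations of the irreducible Hermitian symmetric spaces of tube type and rank at least two. Apart from rectangular matrices, the next theorem covers all those not of tube type.

**Theorem B.**

1. *For $G=SL_{2r+1}$ with $r\ge2$, we have $\mathcal C(\Lambda^2\mathbb C^{2r+1})\cong\mathcal W^{-r-1}(\mathfrak{sl}_r,f_{\rm prin})\otimes\mathcal H$.*
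2. *For a half-spin representation of $Spin_{10}$, we have $\mathcal C(\mathbb C^{16})\cong\mathcal W^{-4}(\mathfrak{sl}_2,f_{\rm prin})\otimes\mathcal H$.*

The paper [CGL] also considers the image $\mathcal A$ of critical level affine $\mathfrak{psl}(n|n)$ in the $bc\beta\gamma$ system $\mathcal V$ of rank $n^2$. Lemma 4.1 of its arXiv version asserts that $\mathrm{Com}(\mathcal A,\mathcal V)$ is purely bosonic and equals $\mathcal C(M_n)$. That assertion is false, although the results on $\mathcal C(M_n)$ quoted above are unaffected. The correct statement is as follows.

**Theorem C.** *For $n\ge2$, the commutant $\mathrm{Com}(\mathcal A,\mathcal V)$ is generated by $\mathcal C(M_n)$ and the odd current $\omega=\sum_{i,j} b^{ij}\beta^{ij}$. It is freely generated by $n+1$ even fields of weights $1,\dots,n-1,\frac n2,\frac n2$ and $n$ odd fields of weights $1,\dots,n-1,\frac n2$.*

The main new tool is a chiral Capelli identity (Proposition 4). It says that the radial parts of $N(\gamma)$ and $N(\beta)$ are exactly the Feigin–Semikhatov free field generators. Its classical counterparts are the Capelli identities of [KS] and Rubenthaler's description of the invariant differential operators on $J$ [Ru]. Our upper bounds use the arc space method of [CGL, LSS2].

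## 2. Preliminaries

### 2.1 $\beta\gamma$ systems and symbols

Until Section 6 we write $x^\alpha,\xi_\alpha$ for the generators $\gamma,\beta$ of $\mathcal S(V)$. Repeated indices are summed.

For a nonzero homogeneous polynomial $N$ on $V$, let $\mathcal S(V)_N$ be the algebra of chiral differential operators on $\{N\ne0\}$ [MSV]. It is generated by the commutative ring $\mathbb C[V][N^{-1}]$ and the $\xi_\alpha$, with defining OPEs
$$f(s)g(0)\sim0,\qquad \xi_\alpha(s)\xi_\beta(0)\sim0,\qquad \xi_\alpha(s)f(0)\sim\frac{\partial_\alpha f}{s}.$$
As a vector space it is $R(V)[N^{-1}]$, where
$$R(V)=\mathbb C[\partial^jx^\alpha,\partial^j\xi_\alpha: j\ge0].$$
Polynomials in the generators denote free field normally ordered expressions, and OPEs are computed by Wick's theorem. For vector fields $f^\alpha(x)\xi_\alpha$, single contractions give the Lie bracket, and double contractions give the only correction.

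We give $x,\xi$ weight $\frac12$ and charges $1,-1$. Characters refer to the weight grading and are compared coefficientwise. Put
$$\chi(w_1,\dots,w_m)=\prod_{i=1}^m\prod_{j\ge0}(1-q^{w_i+j})^{-1},\qquad \chi_r=\chi\big(1,\dots,r-1,\tfrac r2,\tfrac r2\big).$$

We filter by *order*, the degree in the $\partial^j\xi_\alpha$. The associated graded algebra is the commutative differential algebra $R(V)[N^{-1}]$. The leading term of an element is its *symbol*.

For $A\in\mathfrak{gl}(V)$ put $j_A=(Ax)^\alpha\xi_\alpha$. An element is *invariant* if it is killed by $(j_A)_{(n)}$ for all $A\in\mathfrak g$ and $n\ge0$. These modes preserve the filtration and induce the natural action of $\mathfrak g[s]$ on symbols. A $G$-invariant function of $x$ alone, or of $\xi$ alone, is invariant, since it has no double contractions with $j_A$.

We use two bounds.

**(L)** Suppose that elements of weights $w_1,\dots,w_m$ have as symbols algebraically independent functions $f_i(x,\xi)$. By the Jacobian criterion, all the $\partial^jf_i$ are algebraically independent. So the subalgebra generated by these elements has character at least $\chi(w_1,\dots,w_m)$.

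**(U)** Suppose that $\mathbb C[V\times V^*]^G$ is a polynomial ring on generators $f_i$ of weights $w_i$. Then $R(V)^{\mathfrak g[s]}$ is the polynomial ring on the $\partial^jf_i$. This is a theorem of [LSS1], also stated in [LSS2, §3]. Hence
$$\operatorname{ch}\mathcal C(V)\le\chi(w_1,\dots,w_m).$$
If equality holds, then $\operatorname{gr}\mathcal C(V)=R(V)^{\mathfrak g[s]}$, and lifts of the $f_i$ freely generate $\mathcal C(V)$.

### 2.2 Jordan algebras

We use standard facts from [FK, Chapters IV, VI, VIII, XI]. Identify $J^*$ with $J$ by the trace form $(\,,)$, which is associative. The group $G$ is closed under adjoints, so both $N(x)$ and $N(\xi)$ are invariant. Let $L(u)$ denote multiplication by $u$, and set
$$\nu=d/2.$$

Fix a Jordan frame $e_1,\dots,e_r$. It is orthonormal, and we call its span the *diagonal*. The Peirce decomposition is
$$J=\bigoplus_i\mathbb Ce_i\oplus\bigoplus_{i<j}J_{ij},\qquad\dim J_{ij}=d.$$
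On $J_{ij}$ the operator $L(\sum u_le_l)$ is the scalar $(u_i+u_j)/2$. The summands with indices at most $j$ form a simple Jordan algebra $J_j$ of rank $j$, with norm $N_j$.

Write $J'=J_{r-1}$, $N'=N_{r-1}$ and $Z=\bigoplus_{i<r}J_{ir}$. Write elements of $J=\mathbb Ce_r\oplus Z\oplus J'$ as $(t,w,y)$. Let $Q(w)$ be the $J'$-component of $w^2$. For $u,v\in J'$,
$$(Q(w),u)=(L(u)w,w),\qquad 2\operatorname{tr}_Z\big(L(u)L(v)\big)=\nu\,(u,v).\tag{1}$$
The first formula is associativity of the trace form. The second follows from the Peirce eigenvalues when $u=v$ is diagonal in some frame of $J'$, and in general by density and polarization.

For $z\in Z$, the Frobenius transformation
$$(t,w,y)\mapsto\big(t,\ w+tz,\ y+dQ_w(z)+tQ(z)\big)\tag{2}$$
lies in $G$ [FK, §VI.3]. Since $N(t,0,y)=tN'(y)$, we get
$$N(t,w,y)=tN'\big(y-Q(w)/t\big)=tN'(y)-\big(L(\nabla N'(y))w,w\big).\tag{3}$$
The higher Taylor terms vanish because $N$ contains no negative powers of $t$.

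**Lemma 1.** *The ring $\mathbb C[V\times V^*]^G$ is polynomial, with generators of weights*

- *$1,\dots,r-1,\frac r2,\frac r2$ for $V=J$;*
- *$1,\dots,r$ for $V=\Lambda^2\mathbb C^{2r+1}$;*
- *$1,2$ for $V=\mathbb C^{16}$.*

*In the second case the generators have charge zero. They remain algebraically independent when $x$ and $\xi$ are restricted to the diagonal of $J=\Lambda^2\mathbb C^{2r}$.*

*Proof.* By the Hua–Kostant–Schmid decomposition [FK, §XI.2], $\mathbb C[J]$ is the direct sum of the irreducible modules with highest weight vectors $N_1^{a_1}\cdots N_r^{a_r}$. Two of these are isomorphic as $G$-modules exactly when their exponents $a_1,\dots,a_{r-1}$ agree. By Schur's lemma, the invariant ring has Hilbert series
$$(1-q^{r/2})^{-2}\prod_{j=1}^{r-1}(1-q^j)^{-1}.$$

The operator $x\square\xi=L(x\xi)+[L(x),L(\xi)]$ depends equivariantly on $(x,\xi)\in J\times J^*$. So $f_j=((x\square\xi)^{j-1}x,\xi)$ is invariant. At $x=\sum t_ie_i$, $\xi=\sum p_ie_i$ we have
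$$f_j=\sum_i(t_ip_i)^j,\qquad N(x)=\prod_i t_i,\qquad N(\xi)=\prod_i p_i.$$
Thus $f_1,\dots,f_{r-1},N(x),N(\xi)$ are algebraically independent. By the Hilbert series they generate.

In the other two cases, $\mathbb C[V]$ is a sum of pairwise nonisomorphic irreducible $G$-modules. Their highest weights form a free monoid with generators in degrees $1,\dots,r$ and $1,2$ respectively [HU]. The Hilbert series is therefore $\prod_{j=1}^r(1-q^j)^{-1}$, with $r=2$ for $\mathbb C^{16}$.

For skew matrices, the invariants $\operatorname{tr}((x\xi)^j)$ with $j\le r$ restrict on the diagonal to nonzero multiples of $\sum_i(t_ip_i)^j$. They are therefore independent, and they generate.

For $\mathbb C^{16}$, choose nonzero invariants $f_1,f_2$ of weights $1,2$ with $f_2\notin\mathbb Cf_1^2$. A homogeneous relation between them would factor into a power of $f_1$ and linear forms in $f_1^2,f_2$, which is impossible in a domain. So they too are independent and generate. ∎

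## 3. The Feigin–Semikhatov fields

Let $\Pi=\mathcal S(\mathbb C)_t$, with generators $t^{\pm1}$ and $p$. In $\Pi^{\otimes r}$ put
$$\varphi_i=t_i^{-1}\partial t_i,\qquad a_i=t_ip_i+\varphi_i\qquad\text{(no summation)}.$$
These are Heisenberg currents. Writing $a\cdot b$ for the coefficient of the double pole, we have
$$a_i\cdot a_j=a_i\cdot\varphi_j=\delta_{ij},\qquad\varphi_i\cdot\varphi_j=0,\qquad p_i=(a_i)_{(-1)}t_i^{-1}.$$
This is the usual bosonization: $\Pi^{\otimes r}$ is the sum of the Fock modules generated by the Laurent monomials in the $t_i$.

Set
$$Y_j=\varphi_1+\dots+\varphi_j,\quad Y=Y_r,\quad e^{mY_j}=(t_1\cdots t_j)^m,\quad X_j=a_j+\nu Y_{j-1},\quad K=1-\nu.$$
The currents $X_1,\dots,X_r,Y$ are linearly independent, and
$$X_i\cdot X_j=\nu+K\delta_{ij},\qquad X_j\cdot Y=1,\qquad Y\cdot Y=0.\tag{4}$$
Let $\mathcal F$ be the subalgebra generated by the $X_j$ and $e^{\pm Y}$.

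Define $E=e^Y$ and $F=F_r$, where
$$F_0=1,\qquad F_j=p_jF_{j-1}-\nu\,t_j^{-1}\partial F_{j-1}.\tag{5}$$
For a differential polynomial $P$ in the currents, let $Pe^{-Y_j}$ denote the corresponding creation modes applied to $e^{-Y_j}$. Then $\partial(Pe^{-Y_j})=(\partial P-Y_jP)e^{-Y_j}$, so induction gives
$$F=\big[(X_r-\nu\partial)\cdots(X_1-\nu\partial)1\big]e^{-Y}.\tag{6}$$

By (4), the currents $X_1$, $X_{j+1}-X_j$ and $Y$ have the Gram matrix of the currents called $Q$, $A_j$ and $Y$ in [FS, GK]. Since $-\nu=K-1$, our $E$ and $F$ are their generators, up to the sign of $F$. We quote the following from [Ge, Theorem 6.9] and [GK, §§2–3].

**(W)** *For $K\ne1$, the algebra $\mathcal W^{K-r}(\mathfrak{sl}_r,f_{\rm sub})$ embeds in $\mathcal F$. Its image is strongly generated by $E$, $F$ and $r-1$ elements of the Heisenberg subalgebra, of weights $1,\dots,r-1$.*

The next lemma checks that $E$ and $F$ alone generate at the levels we need. The OPE computation is essentially that of [FS].

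**Lemma 2.** *For $\nu>0$, the subalgebra $\langle E,F\rangle$ is isomorphic to $\mathcal W^{K-r}(\mathfrak{sl}_r,f_{\rm sub})$ and has character $\chi_r$.*

*Proof.* Let $h_i=t_ip_i$ be the symbol of $X_i$, and let $\sigma_m$ be the $m$-th elementary symmetric polynomial in the $h_i$.

For $1\le m<r$, the element $F_{(r-m-1)}E$ is a differential polynomial of weight $m$ in the $X_i$ and $Y$. Its order $m$ part is obtained by discarding $Y$ and all derivatives of currents. When $F(s)$ acts on $E$, each $X_i(s)$ acquires the summand $1/s$. So this order $m$ part is the coefficient of $s^{m-r}$ in
$$\prod_{i=1}^r\Big(h_i+\frac1s-\nu\frac{d}{ds}\Big)1=\sum_{m=0}^r\sigma_m\,s^{m-r}\prod_{l=0}^{r-m-1}(1+l\nu).$$
The numerical factors are nonzero. Thus $\langle E,F\rangle$ contains elements with the algebraically independent symbols
$$\sigma_1,\ \dots,\ \sigma_{r-1},\quad t_1\cdots t_r,\quad p_1\cdots p_r.$$
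By (L), its character is at least $\chi_r$. By (W), it lies in a copy of the W-algebra whose character is at most $\chi_r$. ∎

## 4. A chiral Capelli identity

We need one explicit change of coordinates, in the style of [MSV]. Let $X,Z$ be vector spaces. Let $M:X\to\operatorname{End}Z$ be a linear map such that $M(x)$ is invertible wherever a given homogeneous polynomial $D$ is nonzero. Put
$$A_\alpha=M^{-1}\partial_\alpha M,\qquad g_{\alpha\beta}=\operatorname{tr}(A_\alpha A_\beta),\qquad T_{\alpha\beta\gamma}=\operatorname{tr}(A_\alpha A_\beta A_\gamma).$$
We name the generators of $\mathcal S(Z)$ by $(v,\zeta)$ in the source and $(z,\pi)$ in the target. Coordinates are column vectors and momenta are row vectors.

**Lemma 3.** *If $T$ is totally symmetric, there is an endomorphism of $\mathcal S(X)_D\otimes\mathcal S(Z)$ which fixes functions of $x$ and sends*
$$v\mapsto Mz,\qquad\zeta\mapsto\pi M^{-1},\qquad\xi_\alpha\mapsto\xi_\alpha-\pi A_\alpha z+\tfrac12g_{\alpha\beta}\,\partial x^\beta.$$

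*Proof.* Without the last term, the images of the momenta are the coordinate vector fields for $(x,v)$, written in the coordinates $(x,z)$. Their single contractions therefore give the required OPEs.

Further terms occur only in the OPE of the images of $\xi_\alpha$ and $\xi_\beta$. Linearity of $M$ gives $\partial_\gamma A_\alpha=-A_\gamma A_\alpha$, and hence $\partial_\gamma g_{\alpha\beta}=-2T_{\alpha\beta\gamma}$. The double contraction contributes
$$-\frac{\operatorname{tr}(A_\alpha(s)A_\beta(0))}{s^2}\sim-\frac{g_{\alpha\beta}}{s^2}+\frac{T_{\alpha\beta\gamma}\partial x^\gamma}{s}.$$
The terms involving $g$ contribute
$$\frac{g_{\alpha\beta}(s)+g_{\alpha\beta}(0)}{2s^2}+\frac{(\partial_\alpha g_{\beta\gamma}-\partial_\beta g_{\alpha\gamma})\partial x^\gamma}{2s}\sim\frac{g_{\alpha\beta}}{s^2}-\frac{T_{\alpha\beta\gamma}\partial x^\gamma}{s}.$$
These cancel. ∎

This map preserves the order filtration. It preserves weight and charge if $z,\pi$ have weights $0,1$ and charge $0$.

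Let $\varepsilon$ be the linear map that sets $z$, $\pi$ and their derivatives to zero. The commutant of the fields $\pi$ is $\mathcal S(X)_D\otimes\mathbb C[\partial^j\pi]$. On this subalgebra $\varepsilon$ is a homomorphism of vertex algebras.

Now return to $J$. Write $x=(t,w,y)$, with conjugate momenta $\xi=(p,\zeta,\eta)$.

**Proposition 4.** *There is a homomorphism*
$$\rho:\mathcal S(J)_N^{\mathfrak g[s]}\to\mathcal S(J')_{N'}\otimes\Pi$$
*which preserves weight, charge and the order filtration, and acts on symbols by setting $w=\zeta=0$. It satisfies*
$$\rho\big(N(x)^{\pm1}\big)=\big(tN'(y)\big)^{\pm1},\qquad\rho\big(N(\xi)\big)=p\,N'(\eta)-\nu\,t^{-1}\partial N'(\eta).\tag{7}$$

*Proof.* First fix $t,w,\eta$ and substitute
$$y\mapsto y+Q(w)/t,\qquad\zeta\mapsto\zeta-2t^{-1}L(\eta)w,\qquad p\mapsto p+t^{-2}(Q(w),\eta).$$
This is a classical change of coordinates. No double contractions occur, because the nonconstant coefficients of the vector fields multiply $\eta$ and do not depend on $y$. By (3), it defines a homomorphism $\mathcal S(J)_N\to\mathcal S(J)_{tN'}$.

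Next apply Lemma 3 with $X=\mathbb Ce_r\oplus J'$ and $M=t\cdot\mathrm{id}_Z$. Since $\dim Z=2\nu(r-1)$, the composite $\iota$ fixes $t,\eta$ and sends
$$\begin{aligned}
w&\mapsto tz,& y&\mapsto y+tQ(z),\\
\zeta&\mapsto t^{-1}\pi-2L(\eta)z,\quad& p&\mapsto p-t^{-1}(\pi,z)+(Q(z),\eta)+\nu(r-1)t^{-2}\partial t .
\end{aligned}$$

By (1) and (2), the current of the infinitesimal Frobenius transformation in the direction $a\in Z$ is $(a,\,t\zeta+2L(\eta)w)$. Its image under $\iota$ is $(a,\pi)$. So $\iota$ maps invariants into the commutant of $\pi$, and $\rho=\varepsilon\iota$ is a homomorphism on invariants. The claims about gradings, symbols and $N(x)^{\pm1}$ follow from the formulas.

It remains to compute the image of
$$N(\xi)=pN'(\eta)-\big(L(\nabla N'(\eta))\zeta,\zeta\big).$$
The images of $p$ and $\zeta$ do not involve $y$, so normally ordered multiplication by a polynomial in $\eta$ is ordinary multiplication on them. The first term therefore gives
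$$\varepsilon\iota\big(pN'(\eta)\big)=\big(p+\nu(r-1)t^{-2}\partial t\big)N'(\eta).\tag{8}$$

For the second term, use an orthonormal basis of $Z$. In $\iota(\zeta_a)(s)\,\iota(\zeta_b)$, only the $\pi z$ contractions survive $\varepsilon$. They give
$$\frac2s\Big(L(\eta(s))\,t^{-1}(0)-t^{-1}(s)\,L(\eta(0))\Big)_{ab}.$$
The coefficient of $s^0$ is $2\big(t^{-1}L(\partial\eta)+t^{-2}\partial t\,L(\eta)\big)_{ab}$. Contract this with $L(\nabla N'(\eta))$, and use (1) and Euler's identity. The result is
$$\nu\,t^{-1}\partial N'(\eta)+\nu(r-1)t^{-2}\partial t\,N'(\eta).$$
Subtracting it from (8) gives (7). ∎

Let $\mathcal T_j\subset\mathcal S(J_j)_{N_j}$ be the subalgebra generated by $N_j(x)^{\pm1}$ and $N_j(\xi)$. It consists of invariants, and $\mathcal T_1=\Pi$. By (7), $\rho$ maps $\mathcal T_j$ into $\mathcal T_{j-1}\otimes\Pi$. Iterating and comparing with (5), we obtain a homomorphism
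$$\mu:\mathcal T_r\to\Pi^{\otimes r},\qquad N(x)^{\pm1}\mapsto e^{\pm Y},\qquad N(\xi)\mapsto F.\tag{9}$$
It preserves weight and charge, and on symbols it is restriction to the diagonal.

**Proof of Theorem A.** Let $\mathcal U\subset\mathcal C(J)$ be generated by $N(x)$ and $N(\xi)$. By (9), $\mu(\mathcal U)=\langle E,F\rangle$. Lemma 2, Lemma 1 and (U) give
$$\chi_r=\operatorname{ch}\langle E,F\rangle\le\operatorname{ch}\mathcal U\le\operatorname{ch}\mathcal C(J)\le\chi_r.$$
Hence $\mathcal U=\mathcal C(J)$, and $\mu$ maps it isomorphically onto $\mathcal W^{K-r}(\mathfrak{sl}_r,f_{\rm sub})$, with $K=1-d/2$. Free generation follows from the equality case of (U). ∎

We record two consequences:
$$\operatorname{gr}\mathcal C(J)=R(J)^{\mathfrak g[s]},\qquad\mathcal S(J)_N^{\mathfrak g[s]}=\mathcal T_r.\tag{10}$$
The first is part of (U). For the second, the symbol of an invariant in $\mathcal S(J)_N$ is $N^{-l}$ times an element of $R(J)^{\mathfrak g[s]}$, for some $l$. It is therefore the symbol of an element of $\mathcal T_r$. Subtract that element and use induction on the order.

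## 5. Proof of Theorem B

### 5.1 An embedding for odd skew matrices

Write $V=\Lambda^2\mathbb C^{2r+1}=J\oplus\mathbb C^{2r}$, with coordinates $(x,v)$ and momenta $(\xi,\zeta)$. Here $J=\Lambda^2\mathbb C^{2r}$, the norm $N$ is the Pfaffian, $\nu=2$ and $K=-1$.

Take $M(x)=x$ in Lemma 3. Skew-symmetry gives $A_\alpha^{T}=xA_\alpha x^{-1}$. So $T_{\alpha\beta\gamma}$ is unchanged by reversing its indices. It is also cyclic, hence totally symmetric. We obtain
$$\iota:\mathcal S(V)\to\mathcal S(J)_N\otimes\mathcal S(\mathbb C^{2r}).$$
The currents $\zeta x$ of the unipotent subgroup $v\mapsto v+xu$ map to $\pi$. Thus $\varepsilon\iota$ is a homomorphism on $\mathcal C(V)$.

For $A\in\mathfrak{gl}_{2r}$, the current on $V$ is $j_A^J+\zeta Av$, where $j_A^J=(Ax+xA^T)^\alpha\xi_\alpha$. Wick's theorem gives
$$\begin{aligned}
\iota(j^J_A)&=j^J_A-\pi(x^{-1}Ax+A^T)z+\operatorname{tr}(A\,\partial x\,x^{-1}),\\
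\iota(\zeta Av)&=\pi x^{-1}Axz-\operatorname{tr}(A\,\partial x\,x^{-1}).
\end{aligned}$$
The sum is $j_A^J-\pi A^Tz$.

Since $\operatorname{tr}(\partial x\,x^{-1})=2N^{-1}\partial N$, the same formulas show that the current of $\operatorname{diag}(1,\dots,1,-2r)$ maps to $2B-(2r+1)\pi z$, where
$$B=x^\alpha\xi_\alpha+2r\,N^{-1}\partial N.$$

The nonnegative modes of a current bilinear in $\pi,z$ act on $\mathbb C[\partial^j\pi]$, preserving degree and killing $1$. Hence $\varepsilon\iota(\mathcal C(V))$ commutes with $B$ and with $j^J_A$ for all $A\in\mathfrak{sl}_{2r}$. By (10), it lies in $\mathcal T_r$, as does $B$.

The composite $\mu\varepsilon\iota$ acts on symbols by restriction to the diagonal of $J$. By Lemma 1 and (U), that restriction is injective on $R(V)^{\mathfrak g[s]}$. So $\mu\varepsilon\iota$ is injective on $\mathcal C(V)$.

To locate the image we use the factorization underlying inverse Hamiltonian reduction [Fe]. Put $\bar X=\frac1r\sum X_j$ and $u_j=X_j-\bar X$. By (4),
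$$u_i\cdot u_j=K\big(\delta_{ij}-\tfrac1r\big),$$
and the $u_j$ commute with $\Pi'=\langle\bar X,e^{\pm Y}\rangle$. Define $W_j$ by
$$((K-1)\partial+u_r)\cdots((K-1)\partial+u_1)=\sum_jW_j\,((K-1)\partial)^{r-j}.$$
By the quantum Miura theorem [AM, §2], $W_2,\dots,W_r$ freely generate $\mathcal P=\mathcal W^{K-r}(\mathfrak{sl}_r,f_{\rm prin})$. Formula (6) becomes
$$F=\sum_jW_j\otimes\big[((K-1)\partial+\bar X)^{r-j}1\big]e^{-Y}.$$
Thus $\mu(\mathcal T_r)\subset\mathcal P\otimes\Pi'$.

The element $\mu(B)$ has weight one and charge zero, so it lies in the span of $\bar X$ and $Y$. Also
$$B_{(0)}N(x)=rN(x),\qquad B\cdot B=-r(2r-1)+4r^2\ne0.$$
The commutant of $\mu(B)$ in $\Pi'$ therefore has charge zero. It is the nondegenerate rank one Heisenberg algebra generated by a current orthogonal to $\mu(B)$. We have obtained a weight preserving embedding
$$\mathcal C(V)\hookrightarrow\mathcal P\otimes\mathcal H.\tag{11}$$

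### 5.2 Surjectivity

The following lemma uses the standard Casimir argument.

**Lemma 5.** *Let $G$ be simple and simply connected, with compact form $G_c$. Let $M$ be a $\frac12\mathbb Z_{\ge0}$-graded $\widehat{\mathfrak g}$-module with finite-dimensional weight spaces and real level $\ell>-h^\vee$. Then*
$$\operatorname{ch}M^{\mathfrak g[s]}=\int_{G_c}\operatorname{ch}M(q,U)\prod_{j\ge1}\det(1-q^j\operatorname{Ad}U)\,dU.$$

*Proof.* The grading operator minus the Sugawara operator $L_0$ commutes with $\widehat{\mathfrak g}$. We may assume that it has a single generalized eigenvalue $c$ on $M$. A $\mathfrak g$-type $\lambda$ in the lowest weight space then has weight $c+h_\lambda$. Here $h_\lambda$ is the Casimir eigenvalue divided by $2(\ell+h^\vee)$.

Map the corresponding sum of Weyl modules to $M$. Repeat with the kernel and cokernel, whose lowest weights are higher. This gives
$$\operatorname{ch}M(q,U)\prod_{j\ge1}\det(1-q^j\operatorname{Ad}U)=\sum_\lambda m_\lambda\,q^{c+h_\lambda}\operatorname{tr}_\lambda(U),\qquad m_\lambda\in\mathbb Z.$$
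The integral is $m_0q^c$.

Since $h_\lambda>0$ for $\lambda\ne0$, the module $M$ has no weights below $c$, and $M_c$ is a trivial $\mathfrak g$-module of dimension $m_0$. So $M_c$ consists of invariants. Conversely, an invariant is killed by $L_0$ and so lies in $M_c$. ∎

Put $n=2r+1$. The level of $\mathfrak{sl}_n$ on $\mathcal S(V)$ is $2-n>-n$. Apply Lemma 5 to the charge zero part of $\mathcal S(V)$, which contains $\mathcal C(V)$ by Lemma 1 and (U). Selecting charge zero amounts to integrating over $U(n)$. With $\tau_m=\operatorname{tr}U^m$, we get
$$\operatorname{ch}\mathcal C(V)=\int_{U(n)}\exp\sum_{m\ge1}\frac{q^m(1-\tau_m\bar\tau_m)+\frac12q^{m/2}(\tau_m^2+\bar\tau_m^2-\tau_{2m}-\bar\tau_{2m})}{m(1-q^m)}\,dU.$$

Give $\tau_m$ and $\bar\tau_m$ degree $m$. The coefficient of $q^\Delta$ in the integrand has degree at most $4\Delta$. A monomial of degree at most $2n$ has the same integral as it would if the $\tau_m/\sqrt m$ were independent standard complex Gaussians [DS]. Indeed, both integrals vanish unless the degrees in $\tau$ and $\bar\tau$ agree. In that case both degrees are at most $n$, and the claim follows from Frobenius's formula and Schur orthogonality.

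So through order $q^r$ we may use Gaussian variables, and the integral factors over $m$. Put $\tau_m=\sqrt m\,(u+iv)$ and $a=q^{m/2}$. The constant terms in the exponent contribute $\prod_m(1-q^m)^{-1}$. The remaining $m$-th factor is the Taylor expansion of
$$\frac1\pi\int_{\mathbb R^2}\exp\Big(-\frac{u^2}{1+a}-\frac{v^2}{1-a}-b_mu\Big)du\,dv=\sqrt{1-q^m}\;e^{(1+a)b_m^2/4}.$$
Here $b_m=0$ for odd $m$, and $b_m=\dfrac{2\sqrt a}{\sqrt m\,(1-a)}$ for even $m$. The total product is
$$\exp\sum_{l\ge1}\frac1{2l}\left(\frac{q^l}{1-q^l}+\frac{q^l(1+q^l)}{(1-q^l)^2}\right)=\prod_{j\ge1}(1-q^j)^{-j}.$$

Through order $q^r$, this agrees with
$$\operatorname{ch}(\mathcal P\otimes\mathcal H)=\prod_{j\ge1}(1-q^j)^{-\min(j,r)}.$$
So (11) is onto in weights at most $r$. The algebra $\mathcal P\otimes\mathcal H$ is generated in those weights, which proves part 1.

### 5.3 The half-spin representation

Here $\mathfrak{so}_{10}$ acts at level $-4$, with Sugawara central charge $-45$. The current $x^\alpha\xi_\alpha$ generates a copy of $\mathcal H$ in the commutant. The coset Virasoro field commuting with both has central charge $-16+45-1=28$.

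The universal Virasoro algebra of central charge $28$ is simple, and it equals $\mathcal W^{-4}(\mathfrak{sl}_2,f_{\rm prin})$. Its tensor product with $\mathcal H$ therefore embeds in $\mathcal C(\mathbb C^{16})$. This tensor product has character $\chi(1,2)$, so the embedding is onto by Lemma 1 and (U). ∎

## 6. Proof of Theorem C

Arrange the generators of $\mathcal V$ in $n\times n$ matrices $\beta,\gamma,b,c$, with $\gamma$ and $b$ transposed relative to [CGL]. Thus
$$\beta_{ij}(s)\gamma_{kl}(0)\sim\frac{\delta_{il}\delta_{jk}}s,\qquad c_{ij}(s)b_{kl}(0)\sim\frac{\delta_{il}\delta_{jk}}s.$$
The currents of [CGL, §4] become
$$F_-=-b,\qquad E_+=cb-\beta\gamma,\qquad E_-=\gamma\beta+bc,\qquad F_+=\beta\gamma c-c\gamma\beta-cbc.$$
The algebra $\mathcal A$ is generated by $F_\pm$ and the traceless parts of $E_\pm$. Put $\mathcal K=\mathrm{Com}(\mathcal A,\mathcal V)$. The trace parts of $\beta\gamma$ and $\gamma\beta$ cancel in $F_+$, so $\mathcal C(M_n)\subset\mathcal K$.

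**Step 1: odd elements of $\mathcal K$.** Let $\omega=\operatorname{tr}(b\beta)$ and $\delta=\omega_{(0)}$. This odd derivation sends $\gamma\mapsto b$ and $c\mapsto\beta$, and it kills $b$ and $\beta$. So $\delta^2=0$. Moreover,
$$F_-=-\delta\gamma,\qquad E_+=-\delta(c\gamma),\qquad E_-=\delta(\gamma c),\qquad F_+=\delta(c\gamma c).$$
Hence $\omega_{(0)}$ kills all these currents.

On polynomials without derivatives, $\omega_{(1)}$ acts as $\sum\partial^2/\partial c_{ij}\partial\gamma_{ji}$, and the higher modes act as zero. So $\omega_{(1)}$ kills $F_-$ and $E_\pm$, and
$$\omega_{(1)}F_+=n\beta-n\beta=0.$$
Thus $\omega\in\mathcal K$, which already contradicts [CGL, Lemma 4.1]. The proof there assumes that certain leading terms cannot cancel. For $\omega$ they are $\beta\gamma\beta-\beta\gamma\beta=0$.

Put $f_j=\operatorname{tr}((\gamma\beta)^j)$ for $j<n$, and $f_n=\det\gamma$. Together with $\det\beta$, these are the generators in Lemma 1. By (10), choose $C_j\in\mathcal C(M_n)$ with symbol $f_j$. Then $\delta C_j$ lies in $\mathcal K$. Filtering still by the degree in $\beta$ and its derivatives, its symbol is $\theta_j=\delta f_j$.

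It suffices to show that $\operatorname{gr}\mathcal K$ is the free supercommutative differential algebra on
$$f_1,\dots,f_n,\ \det\beta,\ \theta_1,\dots,\theta_n.\tag{12}$$

**Step 2: linear algebra.** For $(\beta,\gamma)\in\Omega=M_n\times M_n$, consider
$$M_n\xrightarrow{\ \Psi\ }M_n\xrightarrow{\ \Phi\ }\mathbb C^n\to0,\qquad\Psi(y)=y\beta\gamma-\gamma\beta y.\tag{13}$$
Here $\Phi$ is the derivative of $(f_1,\dots,f_n)$ with respect to $\gamma$, so $\Phi(b)=(\theta_1,\dots,\theta_n)$. Its components are $j\operatorname{tr}(\beta(\gamma\beta)^{j-1}b)$ and $\operatorname{tr}(\operatorname{adj}(\gamma)b)$. Cyclicity of the trace gives $\Phi\Psi=0$.

Let $\Omega_1$ be the open set where $\Phi$ is onto. Let $\Omega_2$ be the open set where $\beta$ is invertible and $\gamma\beta$ is regular. The coefficients of the characteristic polynomial have independent differentials at regular matrices, so $\Omega_2\subset\Omega_1$. On $\Omega_2$, the identity $\Psi(y)\beta=[y\beta,\gamma\beta]$ shows that $\Psi$ has rank $n^2-n$. Hence (13) is exact on $\Omega_2$.

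We claim that $\Omega\setminus\Omega_1$ has codimension at least two. The group $G=SL_n\times SL_n$ is connected and has no nontrivial characters. So a divisorial component would be the zero set of a polynomial $h$ in $f_1,\dots,f_n,\det\beta$.

Taking $\gamma\beta$ to be a companion matrix shows that every tuple of values of these invariants with $\det\beta\ne0$ is attained on $\Omega_2$. So $h$ has no zeros with $\det\beta\neq0$, and it must be a scalar multiple of a power of $\det\beta$. But the point
$$\beta=\operatorname{diag}(1,\dots,1,0),\qquad\gamma=\operatorname{diag}(1,2,\dots,n)$$
lies in $\Omega_1$, by the Vandermonde determinant. This proves the claim.

**Step 3: symbols of elements of $\mathcal K$.** Let $u\in\mathcal K$. It commutes with $b$, so it does not involve $c$. Its symbol $\bar u$ lies in $R(M_n)\otimes\Lambda[\partial^jb]$. Commutation with the traceless parts of $E_\pm$ shows that $\bar u$ is $\mathfrak g[s]$-invariant, where $b$ transforms like $\gamma$.

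Choose $m$ such that $\bar u$ involves only derivatives of order at most $m$. Put $O=\mathbb C[s]/(s^{m+1})$. View $\bar u$ as a polynomial function on the jet space $\Omega(O)$ with values in exterior forms on the complex vector space $M_n(O)$.

The part of $(F_+)_{(k)}$ that raises order acts on symbols as
$$\sum_{l\ge0}\frac1{l!}\Big(\partial^l(\beta\gamma)\,c_{(k+l)}-c_{(k+l)}\,\partial^l(\gamma\beta)\Big).$$
For $j\geq 0$, the operator $\operatorname{tr}(y\,c_{(j)})$ is contraction with $ys^j$. So the equations $\operatorname{tr}(yF_+)_{(k)}u=0$, for $y\in M_n$ and $k\ge0$, imply that $\bar u$ is killed by contraction with $\Psi(M_n(O))$.

Over $\Omega_2(O)$, the sequence (13) remains exact by Nakayama's lemma. There $\bar u$ therefore lies pointwise in the exterior algebra on the forms $\partial^j\theta_i$ with $j\le m$.

These forms are pointwise linearly independent on all of $\Omega_1(O)$. Their monomials $\theta_I$ thus trivialize a subbundle there. Since $\Omega_2(O)$ is dense, we have a unique expansion
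$$\bar u=\sum_Ig_I\theta_I$$
with the $g_I$ regular on $\Omega_1(O)$.

By Step 2, the complement of $\Omega_1(O)$ in the affine space $\Omega(O)$ has codimension at least two. So the $g_I$ are polynomials. Both $\bar u$ and the $\theta_I$ are $\mathfrak g[s]$-invariant, so uniqueness shows that the $g_I$ are invariant. By (U), they are differential polynomials in $f_1,\dots,f_n,\det\beta$.

Thus the elements (12) generate $\operatorname{gr}\mathcal K$. They do so freely, by (U) and the independence of the $\theta_I$. Hence
$$C_1,\dots,C_n,\ \det\beta,\ \delta C_1,\dots,\delta C_n$$
freely generate $\mathcal K$. Since $\delta=\omega_{(0)}$ preserves weight, Theorem C follows. ∎
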